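# Two closed paths: a short proof of Carter's theorem on non-unique products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carter proved that the torsion-free groups $P_k=\langle a,b\mid ab^{2^k}a^{-1}b^{2^k},\ ba^2b^{-1}a^2\rangle$ fail the unique product property, contain arbitrarily large non-unique product sets, and for $k>1$ do not contain Promislow's group $P_1$. We give a short proof of all these statements. The failure of unique products follows from a one-line identity and an elementary lemma about two closed paths in a Cayley graph. No product set is computed.

## 1. Introduction

Let $X,Y$ be nonempty finite subsets of a group. A *unique product* of the pair $(X,Y)$ is an element with exactly one expression $xy$, where $x\in X$ and $y\in Y$. The group has the *unique product property* if every such pair has a unique product. A nonempty finite set $S$ is a *non-unique product set* if $(S,S)$ has no unique product.

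For an even integer $n\ge 2$, put
$$G_n=\langle\, a,b \mid ab^na^{-1}=b^{-n},\ \ ba^2b^{-1}=a^{-2}\,\rangle .$$
Carter's groups are $P_k=G_{2^k}$ for $k\geq 1$, and Promislow's group is $P=G_2$.

**Theorem.** *Let $n\ge2$ be even.*

1. *The group $G_n$ is torsion-free and fails the unique product property. The failure is witnessed by two sets with at most $4n+4$ elements each.*
2. *Every finite subset of $G_n$ lies in a non-unique product set. In particular, there are arbitrarily large non-unique product sets.*
3. *If $4\mid n$, then $G_n$ has no subgroup isomorphic to $P$.*

Taking $n=2^k$ gives Theorems 2 and 3 of Carter [1] in full.

### Previous work

Rips and Segev [6] constructed the first torsion-free groups without the unique product property; see also Steenbock [7]. Promislow [5] found a 14-element non-unique product set in $P$ by computer search. The failure of the property in $P$ also follows from Gardam's nontrivial unit in $\mathbb F_2[P]$ [2]. Recently Tabei [9] used a constraint solver to find two 12-element subsets of $P$ with no unique product. By part 3 of the theorem, these results cannot be transferred to $P_k$, $k>1$, by passing to a subgroup.

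For $k>1$, the only earlier proof I know is Carter's. He takes a set of $2^{2k+1}+2^{k+2}+1$ elements, made of $2^{k+1}+1$ progressions. He matches the products in its square using three general patterns and five further cases, summarized in a table of 21 rows. A second construction and a second table give arbitrarily large sets. He excludes $P$ by three lemmas on the Bass–Serre tree, which involve a case analysis of cancellation in normal forms.

### What is new

The main new ingredient is the lemma of Section 2. It holds in any group and replaces all the matching of products. It gives a pair of sets whose size is linear in $n$. For $P$ it attains, without a search, the size $12+12$ found in [9]. Part 3 is proved by exhibiting a central element, with no normal form calculation.

Three ideas are borrowed. The use of progressions, for which only the endpoints need attention, goes back to [6] and [1]. The amalgam decomposition of $G_n$ is Carter's. The passage from two sets to one in part 2 is a variant of an argument of Strojnowski [8].

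Sections 2 and 3 contain the whole proof. Section 4 gives two by-products that the proof does not need.

### Standard facts used

The proof of the theorem quotes only the following textbook facts (see [4]).

* **Amalgams.** The factors of a free product, with or without amalgamation, embed in it. Every element of finite order is conjugate into a factor.
* **Kurosh's theorem.** A subgroup of a free product of cyclic groups is a free product of cyclic groups.
* **Free subgroups.** A free product of two or more nontrivial groups contains a nonabelian free group, unless it is the infinite dihedral group $C_2*C_2$.

Here $C_m$ is the cyclic group of order $m$.

## 2. Two closed paths

**Lemma.** *Let $a,b$ be nontrivial elements of a group. Suppose that*
$$ab^{i_1}\,ab^{i_2}\cdots ab^{i_r}=1\qquad\text{and}\qquad a^{-1}b^{j_1}\,a^{-1}b^{j_2}\cdots a^{-1}b^{j_s}=1,$$
*where $r,s\ge1$ and all the exponents of $b$ are positive. Spell out both words letter by letter. Let $A$ be the set of elements represented by prefixes of the first word, and $B$ the corresponding set for the second. Then*
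$$\text{for all } p\in A,\ q\in B \text{ there is } t\ne1 \text{ with } pt\in A \text{ and } qt\in B. \tag{1}$$
*Consequently $(A,B^{-1})$ has no unique product.*

*Proof.* The two words trace closed paths, with vertex sets $A$ and $B$. If a path enters a vertex $v$ by the letter $x$ and leaves it by the letter $y$, then $vx^{-1}$ and $vy$ also lie on the path.

In the first word, read cyclically, each pair of consecutive letters is $bb$, $ba$ or $ab$. In the second it is $bb$, $ba^{-1}$ or $a^{-1}b$. Therefore
$$
\begin{array}{llll}
p^{-1}A\ \text{ contains one of} & \{b^{-1},b\}, & \{b^{-1},a\}, & \{a^{-1},b\};\\[3pt]
q^{-1}B\ \text{ contains one of} & \{b^{-1},b\}, & \{b^{-1},a^{-1}\}, & \{a,b\}.
\end{array}
$$
Every set in the first row meets every set in the second row. This gives (1), with $t\in\{a^{\pm1},b^{\pm1}\}$.

Now $p\cdot q^{-1}=(pt)\cdot(qt)^{-1}$, and these two expressions are different because $t\neq1$. ∎

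Geometrically, whenever translates of the two paths meet, they share an edge. The paths need not be embedded, so we never have to decide whether two prefixes represent the same element.

## 3. Proof of the theorem

### Part 1

The Klein bottle groups
$$\langle a,y\mid aya^{-1}=y^{-1}\rangle\qquad\text{and}\qquad\langle x,b\mid bxb^{-1}=x^{-1}\rangle$$
are semidirect products $\mathbb Z\rtimes\mathbb Z$, so they are torsion-free. Since $n$ is even, their subgroups $\langle a^2,y\rangle$ and $\langle x,b^n\rangle$ are free abelian on the given generators. Amalgamating by $a^2=x$ and $y=b^n$ gives $G_n$. Hence $G_n$ is torsion-free, $a$ and $b$ are nontrivial, and
$$N:=\langle a^2,b^n\rangle\cong\mathbb Z^2 .$$

Let $c$ be either $a$ or $a^{-1}$. The first defining relation gives $b^ncb^n=c$, so $(cb^n)^2=c^2$. The second then gives
$$cb^{n}\;cb^{n+1}\;cb^{n}\;cb^{n-1}\;=\;(cb^n)^2\,b\,(cb^n)^2\,b^{-1}\;=\;c^2\,b\,c^2\,b^{-1}\;=\;1 .$$
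All exponents of $b$ on the left are positive, so the Lemma applies to these two words. Each traces a closed path of length $4n+4$. Thus $|A|,|B|\le 4n+4$, and $(A,B^{-1})$ has no unique product. ∎

### Part 2

Let $F\subset G_n$ be finite and nonempty, and put $S=B^{-1}FA$. Since $1\in A\cap B$, we have $F\subset S$.

Given $u,v\in S$, write $u=gp$ and $v=q^{-1}h$, with $g\in B^{-1}F$, $p\in A$, $q\in B$ and $h\in FA$. Choose $t\neq1$ as in (1). Then $ut=g(pt)$ and $t^{-1}v=(qt)^{-1}h$ both lie in $S$. So $uv=(ut)(t^{-1}v)$ is not a unique product. ∎

### Part 3

The defining relations show that $\langle a^2\rangle$ and $\langle b^n\rangle$ are normal in $G_n$. Hence $N$ is normal, and
$$G_n/N=\langle\bar a\rangle*\langle\bar b\rangle\cong C_2*C_n .$$

We first check three familiar properties of $P=G_2$. In this group, conjugation by $ab$ inverts every element of $N$, and $P/N$ is infinite dihedral.

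* *$P$ is virtually $\mathbb Z^3$.* The subgroup $N\times\langle(ab)^2\rangle$ has index 4.
* *$P$ has trivial centre.* A central element lies in $N$, because $P/N$ has trivial centre. It then equals its own inverse, so it is trivial.
* *$P$ has finite abelianization.* The relations abelianize to $a^4=b^4=1$.

Now let $4\mid n$, and suppose that $H\le G_n$ is isomorphic to $P$. Let $\bar H$ be its image in $C_2*C_n$. By Kurosh's theorem, $\bar H$ is a free product of cyclic groups. It is virtually abelian, so it is cyclic or $C_2*C_2$. It is not finite, because $H\cap N$ has rank at most 2. It is not infinite cyclic, because $H$ has finite abelianization. So $\bar H\cong C_2*C_2$.

It follows that $H\cap N$ has rank $3-1=2$. It therefore has finite index in $N$, and contains $a^{2j}$ for some $j\ge1$.

The group $G_n/N$ acts on $\langle a^2\rangle$ by conjugation. Both $\bar a$ and $\bar b^{\,n/2}$ act trivially, the latter because $n/2$ is even. Every involution of $C_2*C_n$ is conjugate to one of these two, so every involution acts trivially. Since $\bar H$ is generated by involutions, $a^{2j}$ is a nontrivial central element of $H$. This contradicts $H\cong P$. ∎

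This completes the proof of the theorem.

## 4. Two by-products

### Embeddings between Carter's groups

Carter shows that the groups $P_k$ are pairwise non-isomorphic, and leaves open whether they contain one another [1, end of Section 3]. The method of part 3 settles this.

**Proposition 1.** *If $j\ne k$, then $P_j$ does not embed in $P_k$.*

*Proof.* We first show:

$(*)$ If $L$ is a subgroup of a free product of cyclic groups and has a nontrivial abelian normal subgroup $D$, then $L$ is virtually cyclic.

A free product of two or more nontrivial groups has trivial centre. So by Kurosh's theorem, both $D$ and its centralizer in $L$ are cyclic. That centralizer has finite index in $L$, because $\operatorname{Aut}(D)$ is finite. This proves $(*)$.

The case $j=1$ of the proposition is part 3 of the theorem. So let $m=2^j\ge4$ and $n=2^k\neq m$, and suppose that $\varphi\colon G_m\to G_n$ is injective. Put
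$$H=\varphi(G_m),\qquad M=\varphi(\langle a^2,b^m\rangle),\qquad M'=H\cap N,$$
where $N\le G_n$ is as before. Both $M$ and $M'$ are abelian and normal in $H$.

The quotient $H/M\cong C_2*C_m$ contains a nonabelian free group, so $H$ is not virtually solvable. Hence neither $H/M$ nor $H/M'\le C_2*C_n$ is virtually cyclic. By $(*)$, the image of $M'$ in $H/M$ and the image of $M$ in $H/M'$ are trivial. Thus $M=M'$.

The image of $\varphi(b)$ in $C_2*C_n$ therefore has order $m\ge4$. So $m\mid n$, and this image is conjugate to a power of $\bar b^{\,n/m}$. As $n/m$ is even, $\varphi(b)$ centralizes $N$. But $\varphi(b)$ inverts the nontrivial element $\varphi(a^2)\in M\le N\cong\mathbb Z^2$, a contradiction. ∎

### Small cancellation examples

The Rips–Segev groups are handled by graphical small cancellation theory over free products [7]. The Lemma gives two-relator examples that need only the classical theory. As I recall it, a problem of S. V. Ivanov in the Kourovka Notebook [3] asks whether torsion-free $C'(\lambda)$ groups with small $\lambda$ must have the unique product property. They need not.

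We use two standard facts about a $C'(1/8)$ presentation [4, Chapter V, §§4 and 10]. A nonempty reduced word representing the identity contains more than half of a cyclic permutation of a relator or of its inverse. If no relator is a proper power, the group is torsion-free.

**Proposition 2.** *For $r\ge30$, the group*
$$\langle\, a,b\mid ab\;ab^2\cdots ab^r,\ \ a^{-1}b\;a^{-1}b^2\cdots a^{-1}b^r\,\rangle$$
*is torsion-free and fails the unique product property. Its presentation satisfies $C'(\lambda)$ for every $\lambda>4/(r+3)$.*

*Proof.* Read the two relators and their inverses cyclically. The subwords running from one letter $a^{\pm1}$ to the next are
$$ab^ia,\qquad a^{-1}b^ia^{-1},\qquad a^{-1}b^{-i}a^{-1},\qquad ab^{-i}a\qquad(1\le i\le r),$$
and each occurs exactly once. So neither relator is a proper power, and a piece contains at most one letter $a^{\pm1}$.

Pieces therefore have length at most $2r$, while the relators have length $r(r+3)/2$. This gives the stated small cancellation condition, which includes $C'(1/8)$ when $r\ge30$. Hence the group is torsion-free and $a,b\ne1$. The Lemma applies to the two defining relators. ∎

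## References

1. W. Carter, *New examples of torsion-free non-unique product groups*, J. Group Theory 17 (2014), 445–464; arXiv:1302.0049. Numbering follows the arXiv version.
2. G. Gardam, *A counterexample to the unit conjecture for group rings*, Ann. of Math. 194 (2021), 967–979.
3. E. I. Khukhro and V. D. Mazurov (eds.), *Unsolved Problems in Group Theory: The Kourovka Notebook*, arXiv:1401.0300.
4. R. C. Lyndon and P. E. Schupp, *Combinatorial Group Theory*, Springer, 1977.
5. S. D. Promislow, *A simple example of a torsion-free, non unique product group*, Bull. London Math. Soc. 20 (1988), 302–304.
6. E. Rips and Y. Segev, *Torsion-free group without unique product property*, J. Algebra 108 (1987), 116–126.
7. M. Steenbock, *Rips–Segev torsion-free groups without the unique product property*, J. Algebra 438 (2015), 337–378; arXiv:1307.0981.
8. A. Strojnowski, *A note on u.p. groups*, Comm. Algebra 8 (1980), 231–234.
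9. M. Tabei, *Least sizes of non-unique-product sets: the Promislow group and a Heisenberg-type candidate*, arXiv:2607.18346 (2026).
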